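\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\len}{len}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}

\title[Horizon-free stepsizes for gradient descent]{On horizon-free stepsizes for gradient descent on convex quadratics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study gradient descent on convex quadratic functions when one infinite sequence of stepsizes has to serve every stopping time. We prove that a closed-form sequence built from a badly approximable number attains the optimal rate $n^{-2s}$ in the norm of order $s$ at every step $n$. Asymptotically it needs only $1+\mathcal{O}(s^{-1/2})$ times as many iterations as the best method that may use momentum and knows $n$ in advance. We also determine all iteration complexities that are achievable when the condition number is unknown, and show that each of them is achieved by stepsizes alone. Finally, we show that the Diophantine assumption is necessary, and that every sequence of stepsizes misses the optimal bound for function values by a factor of more than $6/5$ infinitely often.
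\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}

Let $A$ be a symmetric matrix with spectrum in $[0,1]$, and let $F(v)=\frac12\langle A(v-v^*),v-v^*\rangle$. Gradient descent with stepsizes $(h_k)_{k\in\N}$ is the iteration $v_k=v_{k-1}-h_k\nabla F(v_{k-1})$. It satisfies $v_n-v^*=p_n(A)(v_0-v^*)$, where
\begin{equation}\label{defp}
p_n(\lambda):=\prod_{k=1}^n(1-h_k\lambda).
\end{equation}
Let $\mathcal P_n$ be the set of real polynomials $r$ of degree at most $n$ with $r(0)=1$. By a \textit{method} we mean any sequence $\mathbf r=(r_n)_{n\in\N}$ with $r_n\in\mathcal P_n$. This covers all linear first-order schemes with predetermined coefficients, including those that use momentum or are tuned to the horizon $n$. Gradient descent is the very restrictive case in which each polynomial divides the next. For $s\gs0$, the worst possible value of $|A^s(v_n-v^*)|/|v_0-v^*|$ is
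\[
M_s(r_n):=\max_{0\ls\lambda\ls1}\lambda^s|r_n(\lambda)|.
\]
Thus $M_0$ controls the iterates, $M_{1/2}^2$ the function values and $M_1$ the gradients.

The smallest possible order of $M_s(r_n)$ is $n^{-2s}$. It is attained for all $n$ by Brakhage's $\nu$-methods, which use momentum (see \cite{hanke}). For $s=1/2$ the exact minimum over $\mathcal P_n$ is $1/(2n+1)$. Young \cite{young} observed that momentum is not needed if $n$ is known in advance, since one may take as stepsizes the reciprocal zeros of a Chebyshev polynomial. However, these zeros change with $n$.

Kornowski and Shamir \cite{ks} asked what a single infinite sequence of stepsizes can guarantee at all stopping times. For general smooth convex functions, Zhang, Lee, Du and Chen \cite{zldc} obtained the rate $\mathcal O(n^{-1.119})$ for function values, and Tsai, Fatkhullin, Zhang and He \cite{tfzh} excluded $o(n^{-4/3})$ for positive stepsizes. As reported in \cite{jh}, Li has since shown that the exponent of \cite{zldc} is optimal for non-negative stepsizes. The argument of \cite{tfzh} combines lower bounds for $M_{1/2}(p_n)$ with non-quadratic examples.

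This paper is about the quadratic case of the question, where the closest earlier work is the following. Lebedev and Finogenov \cite{lf} found stable orderings of Young's stepsizes, and Agarwal, Goel and Zhang \cite{agz} bounded all partial products for such an ordering. The order $n^{-2s}$ can be obtained from these results by concatenating cycles of doubling length (a construction of this kind appears in \cite[Section 3.4]{unknown}), so we do not claim the order itself as new. For spectra in an interval bounded away from $0$, the optimal asymptotic linear rate is reached with Leja points \cite{reichel}, and with arcsine-distributed stepsizes generated by the golden ratio \cite{pz,zpb}. These works do not decide how many additional iterations the divisibility condition costs, or whether some guarantees of general methods are out of reach for gradient descent.

Our first theorem shows that the relative cost tends to zero as $s$ grows. For $\alpha\in\mathbb R$ and $c>0$, let
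\begin{equation}\label{defh}
h_k=h_k(\alpha,c):=\left(1-\frac{\cos^2(\pi k\alpha)}{\cosh^2(c/k)}\right)^{-1},\qquad k\in\N.
\end{equation}

\begin{thm}\label{main}
Let $\alpha$ be badly approximable. There are constants $C,C'>0$, depending only on $\alpha$, such that for every $s\gs1/2$ the stepsizes \eqref{defh} with $c=s+C\sqrt s$ satisfy
\begin{equation}\label{upper}
M_0(p_n)=1,\qquad M_s(p_n)\ls\left(\frac{2s+C'\sqrt s}{en}\right)^{2s}\qquad\text{for all }n\in\N.
\end{equation}
On the other hand, every $r\in\mathcal P_n$ satisfies
\begin{equation}\label{lower}
M_s(r)\gs\left(\frac{2s}{e(n+2s)}\right)^{2s}.
\end{equation}
\end{thm}

So whatever value of $M_s$ a method reaches in $n$ steps, the iteration \eqref{defh} stays at or below it from step $(1+\mathcal O_\alpha(s^{-1/2}))(n+2s)$ onwards.

Next, we compare gradient descent with other methods for all condition numbers $\kappa$ at once. Let $N_{\mathbf r}(\kappa,\varepsilon)$ be the least $N\in\N$ such that
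\[
|r_n(\lambda)|\ls\varepsilon\qquad\text{for all }n\gs N\text{ and }\lambda\in[1/\kappa,1],
\]
and put $N_{\mathbf r}(\kappa,\varepsilon)=\infty$ if there is no such $N$. We write $\mathbf p$ for the method \eqref{defp}. The following theorem describes all these functions up to constant factors.

\begin{thm}\label{universal}
There is an absolute constant $C$ such that for every method $\mathbf r$ there are positive stepsizes with $M_0(p_n)=1$ for all $n$ and
\begin{equation}\label{simulate}
N_{\mathbf p}(\kappa,\varepsilon)\ls C\,N_{\mathbf r}(\kappa,\varepsilon)\qquad\text{for all }\kappa\gs4,\ 0<\varepsilon\ls1/2.
\end{equation}
Moreover, if $T:\N^2\to[1,\infty]$ is non-decreasing in its second variable, then the following are equivalent.
\begin{enumerate}[(i)]
\item Some method satisfies $N_{\mathbf r}(4^j,2^{-k})\ll T(j,k)$ for all $j,k\in\N$.
\item Some sequence of positive stepsizes satisfies $N_{\mathbf p}(4^j,2^{-k})\ll T(j,k)$ for all $j,k\in\N$.
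\item We have $\sum_{(j,k):\,T(j,k)\ls t}2^j\ll t$ for all $t\gs1$.
\end{enumerate}
\end{thm}

Arjevani and Shamir \cite{as} proved that a method which does not know $\kappa$ cannot have the accelerated complexity $\sqrt\kappa\log(1/\varepsilon)$. Theorem \ref{universal} locates the exact boundary of this obstruction.

\begin{cor}\label{psi}
Let $\psi:\N\to[1,\infty)$ be non-decreasing. The bound $N(\kappa,2^{-k})\ll\sqrt\kappa\,\psi(k)$, for all $\kappa\gs4$ and $k\in\N$, is attained by a sequence of positive stepsizes if $\sum_k1/\psi(k)<\infty$. Otherwise it is attained by no method.
\end{cor}

For example, $\psi(k)=k\log^2(k+2)$ is possible and $\psi(k)=k\log(k+2)$ is not. Our last theorem shows that the assumption on $\alpha$ in Theorem \ref{main} cannot be weakened, and that for function values some loss is unavoidable.

\begin{thm}\label{limits}\leavevmode
\begin{enumerate}[(i)]
\item If $\alpha\in\mathbb R$ is not badly approximable, then for every $c>0$ the stepsizes \eqref{defh} satisfy $\sup_nM_0(p_n)=\infty$.
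\item Every sequence of real stepsizes satisfies
\[
\limsup_{n\to\infty}\,(2n+1)M_{1/2}(p_n)\gs\frac{9\pi^2}{9\pi^2-8}>\sqrt{6/5}.
\]
\end{enumerate}
\end{thm}

\subsection{Directions for further research}
\begin{itemize}
\item We do not determine the exact loss for any fixed $s$. In particular, the infimum over all stepsizes of the upper limit in Theorem \ref{limits}(ii) remains unknown.
\item The term $\sqrt s$ in \eqref{upper} comes from moving the zeros of certain factors off the unit circle. We do not know the smallest possible size of this term, either for \eqref{defh} or for arbitrary stepsizes.
\item We have not optimized the constant in \eqref{simulate}. What is its best value when $\varepsilon$ is small?
\end{itemize}

\subsection{Structure of the paper}
Section \ref{prereq} contains an estimate for Sudler products with a complex shift and two inequalities for polynomials. In Section \ref{sec1}, we write $p_n$ as a quotient of such products in which the shifts move with $k$, bound the resulting error by a hyperbolic length, and prove Theorem \ref{main}. Theorem \ref{universal} and Corollary \ref{psi} are deduced in Section \ref{sec2}. Section \ref{sec3} contains the proof of Theorem \ref{limits} and can be read on its own.

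\section{Prerequisites}\label{prereq}

\subsection{Notation}
We put $\N=\{1,2,\ldots\}$ and $y_+=\max\{y,0\}$, and let $\|y\|$ be the distance from $y$ to $\mathbb Z$. Both $f\ll g$ and $f=\mathcal O(g)$ mean that $|f|\ls Cg$ throughout the stated range. In Sections \ref{prereq} and \ref{sec1}, $\alpha$ is badly approximable and all constants depend at most on $\alpha$. The hyperbolic length of a rectifiable path $\gamma$ in the half-plane $\re z>0$ is
\[
\len(\gamma):=\int_\gamma\frac{|dz|}{\re z}.
\]

\subsection{Continued fractions}
A real number $\alpha$ is \textit{badly approximable} if $\inf_{q\in\N}q\|q\alpha\|>0$. Equivalently, it is irrational and its partial quotients $a_\ell$ are bounded. The denominators of its convergents satisfy $q_{\ell+2}\gs2q_\ell$ and $\|q_\ell\alpha\|<1/q_\ell$. By the Denjoy--Koksma inequality \cite[Chapter VI]{herman}, for every arc $J\subset\mathbb R/\mathbb Z$ and every $y$ we have
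\begin{equation}\label{dk}
\big|\#\{0\ls k<q_\ell:\ y+k\alpha\in J\}-q_\ell|J|\big|\ls2.
\end{equation}

Every $N\in\N$ has an Ostrowski expansion $N=\sum_\ell b_\ell q_\ell$ with $0\ls b_\ell\ls a_{\ell+1}$. Hence, given $Q>0$, any $N$ consecutive integers can be cut into one interval of length $\mathcal O(Q)$ and blocks of lengths $q_\ell\in[Q,N]$, where each $\ell$ occurs $\mathcal O(1)$ times. We call this the \textit{decomposition at level $Q$}.

\begin{lem}\label{disc}
For every $N\in\N$ and every arc $J$ of positive length,
\[
\#\{0\ls k<N:\ k\alpha\in J\}-N|J|\ll\log(2+N|J|).
\]
\end{lem}

\begin{proof}
We use the decomposition at level $1/|J|$. There are $\mathcal O(\log(2+N|J|))$ blocks, and each contributes at most $2$ by \eqref{dk}. The remaining interval has length $\mathcal O(1/|J|)$. Since $\alpha$ is badly approximable, the corresponding points $k\alpha$ have mutual distances $\gg|J|$. So $\mathcal O(1)$ of them lie in $J$, and this interval contributes $\mathcal O(1)$.
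\end{proof}

\subsection{Sudler products with a complex shift}
For $\re z\gs0$, we define
\[
L_k(z):=\log\big|1-e^{-2z+2\pi ik\alpha}\big|,\qquad L_{m,n}(z):=\sum_{k=m}^nL_k(z).
\]
Then $L_{1,n}(0)$ is the logarithm of the Sudler product $\prod_{k\ls n}2|\sin\pi k\alpha|$. Cutting such products into blocks along the Ostrowski expansion is an established technique, see \cite{lubinsky,gkn} and \cite[Proposition 4]{hauke}. We apply it to the logarithmic derivative. Related bounds for real arguments go back to Hardy and Littlewood \cite{hl}.

\begin{prop}\label{bloch}
If $\gamma$ is a rectifiable path from $z_0$ to $z_1$ in $\re z>0$, then
\[
L_{m,n}(z_1)-L_{m,n}(z_0)\ll\len(\gamma)
\]
uniformly in $m\ls n$.
\end{prop}

\begin{proof}
Write $t=\re z$ and
\[
\Phi_z(y):=\frac1{e^{2z-2\pi iy}-1}=\sum_{j\gs1}e^{-2jz+2\pi ijy},\qquad S_N(z):=\sum_{k=0}^{N-1}\Phi_z(k\alpha).
\]
The function $L_{m,n}$ is the real part of a holomorphic function with derivative $2S_{n-m+1}(z-\pi im\alpha)$. So it suffices to prove $S_N(z)\ll1/t$ uniformly in $N$. We first show the weaker bound
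\begin{equation}\label{weak}
S_N(z)\ll t^{-1}\log(2+Nt).
\end{equation}
For $t\gs1$, summing geometric series gives $S_N(z)\ll\sum_je^{-2jt}/\|j\alpha\|\ll\sum_jje^{-2jt}\ll1/t$. For $t<1$, put $y_0=\im z/\pi$. The function $\Phi_z$ has mean zero, and $\Phi_z'(y)\ll(t+\|y-y_0\|)^{-2}$. We integrate by parts and apply Lemma \ref{disc} to arcs with endpoint $y_0$. This gives
\[
S_N(z)\ll\int_0^\infty\frac{\log(2+Ny)}{(t+y)^2}\,dy\ls\frac1t\int_0^\infty\frac{\log(2+Nt)+\log(1+y)}{(1+y)^2}\,dy,
\]
which proves \eqref{weak}. Cauchy's estimate on a disc of radius $t/2$ then yields
\begin{equation}\label{cauchy}
S_N'(z)\ll t^{-2}\log(2+Nt).
\end{equation}

Now let $q=q_\ell$ and $0\ls M<q$. Splitting $S_{q+M}$ in two ways, we find
\[
S_q(z-\pi iM\alpha)-S_q(z)=S_M(z-\pi iq\alpha)-S_M(z).
\]
All these functions have period $\pi i$, and $\|q\alpha\|<1/q$. So by \eqref{cauchy} the right-hand side is $\mathcal O(q^{-1}t^{-2}\log(2+qt))$. By \eqref{dk}, the points $M\alpha$ with $0\ls M<q$ are $3/q$-dense modulo $1$. Using \eqref{cauchy} again, we obtain the same bound for the oscillation of $S_q$ on the whole line $\re z=t$. Since $S_q$ has mean zero on this line,
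\begin{equation}\label{block}
S_q(z)\ll\frac1t\cdot\frac{\log(2+qt)}{qt}.
\end{equation}

Finally, we apply the decomposition at level $1/t$ to $S_N$. Shifting the range of summation only changes $\im z$. Since $q_{\ell+2}\gs2q_\ell$, the blocks contribute $\mathcal O(1/t)$ in total by \eqref{block}. The remaining interval contributes $\mathcal O(1/t)$ by \eqref{weak}.
\end{proof}

\subsection{Polynomials that are small away from the origin}
The second part of the next lemma is a form of the necessary condition of Ivanov and Totik \cite{it} for fast decreasing polynomials.

\begin{lem}\label{poly}
Let $r\in\mathcal P_n$.
\begin{enumerate}[(i)]
\item For $s>0$ and $0<\rho<1$, we have $M_s(r)\gs\rho^n(1-\rho)^{2s}$.
\item Let $0<x_0\ls1/2$, and let $\varphi\gs0$ be a measurable function with $|r(x^2)|\ls e^{-\varphi(x)}$ on $[x_0,1]$. Then $\int_{x_0}^1\varphi(x)x^{-2}\,dx\ls\pi n\log3$.
\end{enumerate}
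\end{lem}

\begin{proof}
Let $\rho$ and $x_0$ be related by $x_0=(1-\rho)/(1+\rho)$. The function
\[
H(\zeta):=\zeta^n\,r\left(\frac{(1-\rho\zeta)(1-\rho/\zeta)}{(1+\rho)^2}\right)
\]
is a polynomial with $H(\rho)=\rho^n$. On the unit circle we have $|H(e^{i\theta})|=|r(x(\theta)^2)|$, where
\[
x(\theta):=\frac{|1-\rho e^{i\theta}|}{1+\rho}=\sqrt{x_0^2\cos^2(\theta/2)+\sin^2(\theta/2)}.
\]
The maximum principle for $H(\zeta)(1-\rho\zeta)^{2s}$ gives $\rho^n(1-\rho^2)^{2s}\ls(1+\rho)^{2s}M_s(r)$, which is (i).

On $[0,\pi]$, the function $x(\theta)$ increases from $x_0$ to $1$, and $x'(\theta)\ls1/2$. The Poisson kernel at $\rho$ equals $x_0/x(\theta)^2$. As $\log|H|$ is subharmonic, we get
\[
n\log\frac1\rho\gs\frac{x_0}\pi\int_0^\pi\frac{\varphi(x(\theta))}{x(\theta)^2}\,d\theta\gs\frac{2x_0}\pi\int_{x_0}^1\frac{\varphi(x)}{x^2}\,dx.
\]
By convexity, $\log(1/\rho)=\log\frac{1+x_0}{1-x_0}\ls2x_0\log3$ for $x_0\ls1/2$. This proves (ii).
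\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec1}

We first explain the choice \eqref{defh}. If $k\alpha$ were uniformly distributed modulo $1$, then $1/h_k$ would follow the arcsine law on $[\tanh^2(c/k),1]$. Averaging arcsine laws over a growing family of intervals is the way in which Buyarov and Rakhmanov \cite{br} represent weighted equilibrium measures, and it produces the main term below. The next proposition controls the error made by replacing these averages with the actual orbit.

\begin{prop}\label{key}
Let $c\gs2$, $0<x\ls1$ and $1\ls m\ls n$ with $nx\gs c/2$. For $t>0$, put
\[
g(t):=\frac ct-\sqrt{\Big(\frac{c^2}{t^2}-x^2\Big)_+},\qquad\eta(t):=\frac{\sqrt c}{t+c/x}.
\]
Then the stepsizes \eqref{defh} satisfy
\[
\sum_{k=m}^n\log|1-h_kx^2|\ls-2\sum_{k=m}^n\big(g(k)-\eta(k)\big)+\mathcal O\Big(\sqrt c+\log\frac nm+\log(2nx)\Big).
\]
\end{prop}

\begin{proof}
Let $w(t)=c/t$, and define $u(t)\in[0,\infty)\cup i[0,\pi/2]$ by
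\[
\cosh u(t)=\sqrt{1-x^2}\,\cosh w(t).
\]
Then $u$ is continuous, $\re u$ is non-increasing, and $\vartheta:=\im u$ is non-decreasing with $0\ls\vartheta\ls\arcsin x\ls\pi x/2$. We claim that
\begin{equation}\label{reu}
\re u\ls\sqrt{(w^2-x^2)_+}=w-g.
\end{equation}
Indeed, $\tanh x\ls x$ gives $\cosh u\ls\cosh w/\cosh x$, which settles the case $w\ls x$. For $w>x$ we use in addition that $\cosh\sqrt{a^2+b^2}\ls\cosh a\cosh b$. This inequality holds factor by factor in the product expansion of $\cosh$.

With $\theta=\pi k\alpha$, $u=u(k)$ and $w=w(k)$, we have
\[
1-h_kx^2=\frac{\cosh^2u-\cos^2\theta}{\cosh^2w-\cos^2\theta}
=e^{2u-2w}\,\frac{(1-e^{-2u+2i\theta})(1-e^{-2u-2i\theta})}{|1-e^{-2w+2i\theta}|^2}.
\]
Since $u$ may lie on the imaginary axis, we replace it by $z(t):=u(t)+\eta(t)$. For $|\zeta|\ls1$ and $0<\rho\ls1$,
\[
|1-\rho\zeta|^2-\rho|1-\zeta|^2=(1-\rho)(1-\rho|\zeta|^2)\gs0.
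\]
Taking $\rho=e^{-2\eta}$ shows $L_k(u)\ls L_k(u+\eta)+\eta$, and the same holds for $\bar u$. Together with \eqref{reu}, this gives
\begin{equation}\label{factor}
\log|1-h_kx^2|\ls-2\big(g(k)-\eta(k)\big)+L_k(z(k))+L_k(\overline{z(k)})-2L_k(w(k)).
\end{equation}

Let $\gamma$ be one of the paths $z,\bar z,w$, restricted to $[m,n]$. Summation by parts and Proposition \ref{bloch} yield
\begin{align*}
\sum_{k=m}^nL_k(\gamma(k))&=L_{m,n}(\gamma(n))+\sum_{k=m}^{n-1}\big(L_{m,k}(\gamma(k))-L_{m,k}(\gamma(k+1))\big)\\
&=L_{m,n}(\gamma(n))+\mathcal O(\len(\gamma)).
\end{align*}
We apply Proposition \ref{bloch} once more to compare the endpoints. It follows that the sum over $k$ of the last three terms in \eqref{factor} is
\[
\mathcal O\big(\len(w)+\len(z)+\len(\gamma_0)\big),
\]
where $\gamma_0$ is any path from $z(n)$ to $w(n)$. We estimate these three lengths.

\begin{itemize}
\item We have $\len(w)=\log(n/m)$.

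\item The real part of $z$ decreases, and $\re z(t)\ls2c/t$. Since $c/x\ls2n$, we also have $\re z(n)\gs\eta(n)\gs\sqrt c/(3n)$. So the horizontal motion contributes at most $\log(6\sqrt c\,n/m)$ to $\len(z)$. The vertical motion contributes at most
\[
\int\frac{d\vartheta}{\eta}=\sqrt c\int\frac{d\vartheta}{w}+\frac{\sqrt c}{x}\int d\vartheta\ls\sqrt c\int\frac{d\vartheta}{w}+\frac\pi2\sqrt c.
\]
If $x=1$, then $\vartheta$ is constant. Otherwise write $x=\tanh b$. Then $\vartheta=0$ for $w\gs b$, and $\cos\vartheta=\cosh w/\cosh b$ for $w\ls b$. Using $\sinh w\ls w\cosh w$, we obtain
\[
\int\frac{d\vartheta}{w}\ls\int_0^b\frac{\sinh w\,dw}{w\sqrt{\sinh^2b-\sinh^2w}}\ls\int_0^b\frac{\cosh w\,dw}{\sqrt{\sinh^2b-\sinh^2w}}=\frac\pi2.
\]
Hence $\len(z)\ll\sqrt c+\log(n/m)$.

\item Both $z(n)$ and $w(n)$ have real part in $[1/(3n),4x]$ and imaginary part in $[0,2x]$. Let $\gamma_0$ run horizontally to the line $\re z=4x$, along this line, and horizontally back. Then $\len(\gamma_0)\ls2\log(12nx)+1/2\ll\log(2nx)$, because $nx\gs1$.
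\end{itemize}
Summing \eqref{factor} over $m\ls k\ls n$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{poly}(i) with $\rho=n/(n+2s)$ gives \eqref{lower}, since $\rho^n\gs e^{-2s}$.

For \eqref{upper}, let $c\gs2$, $0<x\ls1$ and $\xi:=nx/c$. We have $1\ls h_k\ls\coth^2(c/k)\ls1+k^2/c^2$, and therefore
\begin{equation}\label{trivial}
|1-h_kx^2|\ls1\qquad\text{whenever }kx\ls c.
\end{equation}
In particular, $|p_n(x^2)|\ls1$ for $\xi\ls1$.

Assume now that $\xi\gs1/2$, and apply Proposition \ref{key} with $m=\lceil1/x\rceil\ls n$. By \eqref{trivial}, the factors with $k<m$ can be discarded. The function $g$ increases on $(0,c/x]$, decreases afterwards, and takes values in $[0,x]$. Hence
\[
\sum_{k=m}^ng(k)=\int_0^ng(t)\,dt+\mathcal O(1)=c\int_0^\xi\frac{1-\sqrt{(1-y^2)_+}}{y}\,dy+\mathcal O(1).
\]
The last integral equals $1-\log2$ for $\xi=1$. Its integrand is at most $1/y$, with equality for $y\gs1$. So the integral is at least $\log(e\xi/2)$ for every $\xi>0$. Furthermore,
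\[
\sum_{k=1}^n\eta(k)\ls\sqrt c\log(1+\xi),\qquad\log\frac nm\ls\log(2nx)=\log(2c\xi),
\]
and both quantities are $\mathcal O(\sqrt c\log(4\xi))$. Thus there is a constant $C_1=C_1(\alpha)\gs1$ with
\begin{equation}\label{decay}
\log|p_n(x^2)|\ls-2c\log\frac{e\xi}2+C_1\sqrt c\,\log(4\xi)\qquad\text{for }\xi\gs1/2.
\end{equation}

We choose $C$ so large that, for all $s\gs1/2$, the number $c=s+C\sqrt s$ satisfies
\[
c\gs25C_1^2,\qquad 2c-C_1\sqrt c\gs2s.
\]
This is possible because $C/\sqrt2\ls c\ls(1+\sqrt2C)s$. For $\xi\gs1$ we have $\log(4\xi)\ls5\log(e\xi/2)$, so the right-hand side of \eqref{decay} is negative. Together with \eqref{trivial} and $p_n(0)=1$, this shows $M_0(p_n)=1$.

If $\xi\gs2/e$, we write $\log(4\xi)=\log(e\xi/2)+\log(8/e)$ in \eqref{decay} and obtain
\[
x^{2s}|p_n(x^2)|\ls\Big(\frac8e\Big)^{C_1\sqrt c}\Big(\frac{2x}{e\xi}\Big)^{2s}=\Big(\frac8e\Big)^{C_1\sqrt c}\Big(\frac{2c}{en}\Big)^{2s}.
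\]
For $\xi<2/e$ the same bound follows from $|p_n(x^2)|\ls1$. Since $2c\,(8/e)^{C_1\sqrt c/(2s)}=2s+\mathcal O(\sqrt s)$, we arrive at \eqref{upper}.
\end{proof}

\begin{rmk}
Errors committed during the iteration are amplified at most polynomially: for $c\gs2$, $1\ls m\ls n$ and $0<x\ls1$, we have
\[
\prod_{k=m}^n|1-h_kx^2|\ls e^{\mathcal O(\sqrt c)}\,n^{\mathcal O(1)}.
\]
Indeed, by \eqref{trivial} we may assume $m>c/x$. Then $g(k)=c/k\gs\eta(k)$ for all $k\gs m$, and Proposition \ref{key} applies.
\end{rmk}

\section{Proof of Theorem \ref{universal}}\label{sec2}

We regard a pair $(j,k)$ as the task of halving the error on $[4^{-j},1]$ for the $k$-th time. The first lemma shows that no method can complete these tasks at a cost below a constant times $2^j$ steps each.

\begin{lem}\label{necessary}
Every method $\mathbf r$ satisfies
\[
\sum_{(j,k):\,N_{\mathbf r}(4^j,2^{-k})\ls t}2^j\ls10\,t\qquad\text{for all }t\gs1.
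\]
\end{lem}

\begin{proof}
Let $n=\lfloor t\rfloor$, and let $K_j$ be the number of $k\in\N$ with $N_{\mathbf r}(4^j,2^{-k})\ls n$. These $k$ form an initial segment of $\N$, which is finite because $r_n$ is not the zero polynomial. The sequence $(K_j)$ is non-increasing. If $K_J\gs1$, then $|r_n(x^2)|\ls2^{-K_j}$ for $2^{-j}\ls x\ls2^{1-j}$ and $1\ls j\ls J$. Lemma \ref{poly}(ii) with $x_0=2^{-J}$ gives
\[
\log2\sum_{j=1}^J2^{j-1}K_j\ls\pi n\log3.
\]
This holds for every $J$ with $K_J\gs1$, and $2\pi\log3/\log2<10$.
\end{proof}

Conversely, gradient descent can complete the tasks one after the other at this cost. The bound $M_0(p_n)=1$ ensures that an unfinished task never spoils a finished one, so we can use the earliest-deadline rule from scheduling theory.

\begin{lem}\label{sufficient}
There is an absolute constant $K$ with the following property. Let $T$ be as in Theorem \ref{universal}, and assume that $\sum_{T(j,k)\ls t}2^j\ls Bt$ for all $t\gs1$. Then there are positive stepsizes with $M_0(p_n)=1$ for all $n$ and
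\[
N_{\mathbf p}(4^{j+1},4^{-k})\ls KB\,T(j,k)\qquad\text{for all }j,k\in\N.
\]
\end{lem}

\begin{proof}
Let $h_k^*$ and $p_n^*$ be given by Theorem \ref{main} for $\alpha=(\sqrt5-1)/2$ and $s=1/2$. By \eqref{upper}, there is an absolute constant $K\in\N$ such that
\[
|p^*_{K2^j}(\lambda)|\ls1/4\qquad\text{for }4^{-j-1}\ls\lambda\ls1,\ j\in\N.
\]
For every $t$, only finitely many pairs satisfy $T(j,k)\ls t$. So we can list the pairs with $T(j,k)<\infty$ in order of non-decreasing $T$. For each pair $(j,k)$ in turn, we append the run $h_1^*,\ldots,h^*_{K2^j}$ to our sequence of stepsizes. If the list is finite, we continue with stepsizes equal to $1$.

Every $p_n$ is then a product of polynomials $p_m^*$ and a power of $1-\lambda$. All these factors are bounded by $1$ on $[0,1]$, so $M_0(p_n)=1$. Since $T$ is non-decreasing in its second variable, the runs belonging to $(j,1),\ldots,(j,k)$ are complete after at most
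\[
K\sum_{(j',k'):\,T(j',k')\ls T(j,k)}2^{j'}\ls KB\,T(j,k)
\]
steps. From then on, $|p_n|\ls4^{-k}$ on $[4^{-j-1},1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Lemma \ref{necessary} shows that (i) implies (iii), and Lemma \ref{sufficient} shows that (iii) implies (ii). Statement (ii) is a special case of (i).

For \eqref{simulate}, we apply Lemma \ref{sufficient} with $T(j,k)=N_{\mathbf r}(4^j,2^{-k})$ and $B=10$. Given $\kappa\gs4$ and $0<\varepsilon\ls1/2$, choose $j,k\in\N$ with $4^j\ls\kappa<4^{j+1}$ and $2^{-k-1}<\varepsilon\ls2^{-k}$. Then $4^{-k}\ls\varepsilon$, and hence
\[
N_{\mathbf p}(\kappa,\varepsilon)\ls N_{\mathbf p}(4^{j+1},4^{-k})\ls10K\,N_{\mathbf r}(4^j,2^{-k})\ls10K\,N_{\mathbf r}(\kappa,\varepsilon).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{psi}]
By monotonicity in $\kappa$, it suffices to consider $\kappa=4^j$. So we take $T(j,k)=2^j\psi(k)$. For fixed $k$, the sum of $2^j$ over all $j\in\N$ with $T(j,k)\ls t$ is empty if $\psi(k)>t/2$. Otherwise it lies between $t/(2\psi(k))$ and $2t/\psi(k)$. Thus condition (iii) of Theorem \ref{universal} holds if and only if $\sum_k1/\psi(k)<\infty$.
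\end{proof}

\section{Proof of Theorem \ref{limits}}\label{sec3}

\subsection{Numbers that are not badly approximable}
Let $J\in\N$. Since $\alpha$ is not badly approximable, there is a $q\in\N$ with $q\|q\alpha\|\ls J^{-2}$. For $k=jq$ with $1\ls j\ls J$, we have $|\sin\pi k\alpha|\ls\pi j\|q\alpha\|\ls\pi/k$, and so
\[
\frac1{h_k}=\sin^2(\pi k\alpha)+\cos^2(\pi k\alpha)\tanh^2\frac ck\ls\frac{\pi^2+c^2}{k^2}.
\]
Put $n=Jq$. Markov's inequality on $[0,1]$ gives
\[
2n^2M_0(p_n)\gs|p_n'(0)|=\sum_{k=1}^nh_k\gs\sum_{j=1}^J\frac{j^2q^2}{\pi^2+c^2}\gs\frac{Jn^2}{3(\pi^2+c^2)}.
\]
As $J$ was arbitrary, part (i) follows.\qed

\subsection{The loss for function values}
Put $\beta=8/(9\pi^2)$ and $N=2n+1$. Suppose that there is a $K<1/(1-\beta)$ with $NM_{1/2}(p_n)\ls K$ for all large $n$. The function
\[
R_n(\theta):=\sin\theta\cdot p_n(\sin^2\theta)
\]
is an odd trigonometric polynomial of degree at most $N$, with $R_n'(0)=1$ and $\max|R_n|=M_{1/2}(p_n)$. The interpolation formula of M.~Riesz \cite[Chapter X]{zygmund} states that
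\[
R_n'(0)=\sum_{j=1}^{2N}(-1)^{j+1}\omega_jR_n(\theta_j),\qquad\theta_j=\frac{(2j-1)\pi}{2N},\quad\omega_j=\frac1{4N\sin^2(\theta_j/2)},
\]
where $\sum_j\omega_j=N$. Let $\tau_n:=\theta_2=3\pi/(2N)$. Since $R_n$ is odd, the terms $j=2$ and $j=2N-1$ add up to $-2\omega_2R_n(\tau_n)$. Bounding the other terms trivially, we obtain for large $n$
\[
1\ls-\frac{2\omega_2}N\cdot NR_n(\tau_n)+\Big(1-\frac{2\omega_2}N\Big)K.
\]
We have $2\omega_2/N\to\beta$ and $(1-\beta)K<1$. So there is a $\delta>0$ with $R_n(\tau_n)\ls-\delta/n$ for all large $n$.

By Bernstein's inequality, $|R_{n-1}'|\ls K$ for large $n$. Since $\tau_{n-1}-\tau_n=\mathcal O(n^{-2})$, the value $R_{n-1}(\tau_n)$ is also negative for large $n$. Now
\[
R_n(\tau_n)=R_{n-1}(\tau_n)\,(1-h_n\sin^2\tau_n),
\]
so there is an $n_0$ with $h_k\sin^2\tau_k<1$ for all $k\gs n_0$. The sequence $\sin^2\tau_n$ decreases to $0$. Hence, for large $n$, we have $h_k\sin^2\tau_n<1$ for every $k\ls n$. But then all factors of $R_n(\tau_n)$ are positive, a contradiction. This proves part (ii).\qed

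\end{document}
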